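\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{BDML}{Dynamical Mordell--Lang Conjecture for Coherent Backward Orbits (Backward DML Conjecture)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title{Dynamical Mordell--Lang conjecture for coherent backward orbits: counterexamples and the case of split maps}
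\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the dynamical Mordell--Lang conjecture for coherent backward orbits, even for polarized endomorphisms, and we determine exactly which split self-maps of $(\PP^1)^N$ over $\Qbar$ satisfy it.
\end{abstract}

\maketitle

\section{Introduction}

The dynamical Mordell--Lang conjecture describes the times at which a forward orbit visits a subvariety. It has a counterpart for the past of a point. A \emph{coherent backward orbit} of an endomorphism $F:X\to X$ is a sequence $(b_n)_{n\in\NN}$ with $F(b_{n+1})=b_n$ for all $n\in\NN=\{0,1,2,\dots\}$. Its \emph{return set} to a closed subset $V\subseteq X$ is
$$R(V)=\{n\in\NN \mid b_n\in V\}.$$
Bell, Ghioca and Tucker raised the following statement as a question, for arbitrary endomorphisms \cite[Question 1.8]{BGT15}. Xie conjectured it for finite ones in \cite[Conjecture 1.5]{Xie18}, and again in \cite[Conjecture 9.12]{Xie}.

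\begin{BDML}
Let $F$ be a finite endomorphism of a quasi-projective variety $X$ over $\CC$, and let $V\subseteq X$ be closed. Then for every coherent backward orbit of $F$, the set $R(V)$ is a finite union of arithmetic progressions.
\end{BDML}

A single integer counts as an arithmetic progression. An equivalent form says that an irreducible subvariety of positive dimension is periodic as soon as it contains a Zariski dense set of points $b_n$ \cite[Remark 1.6]{Xie18}. The main evidence for the conjecture has been the following.

\begin{enumerate}
\item The set $R(V)$ is always the union of finitely many arithmetic progressions and a set of Banach density zero. See \cite[Theorem 1.7]{BGT15}.
\item The conjecture is true for lifts of Frobenius on $\PP^N$. See \cite[Theorem 1.7]{Xie18}, and \cite{Pen} for a variant.
\item It is true for automorphisms, by \cite{BGT10} applied to $F^{-1}$.
\end{enumerate}

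The full backward orbit $\bigcup_nF^{-n}(b_0)$ was known to behave worse. The introduction of \cite{Xie18} gives two maps for which it is dense in a curve that is not preperiodic. One is $(x^4,y^6)$. The other, due to Ghioca and similar to the example of \cite{GTZ11}, is $[10]\times[6+8i]$ on the square of $\CC/\ZZ[i]$. Whether examples of this kind exist along a single branch was explicitly left open in \cite{BGT15}. We show that they do.

\begin{theorem}\label{counter}
The backward DML conjecture is false. The endomorphism $F(x,y)=(x^2,y^6)$ of $\mathbb{A}^2$ has a coherent backward orbit whose return set to the diagonal is
$$\{0,\ 1,\ 2,\ 4,\ 8,\ 72,\ 72+2^{70},\ \dots\},$$
where each element $n\geq4$ is followed by $n+2^{n-2}$.
\end{theorem}

For split maps we identify the only obstruction, and we find the correct shape of the return sets. We need some terminology.

Fix an embedding $\Qbar\subset\CC$. Let $G$ be $\Gm$ or an elliptic curve over $\Qbar$, written additively. We view $\OO=\mathrm{End}(G)$ as a subring of $\CC$ through its action on the tangent space, and denote its fraction field by $L$. We call $G$ a \emph{basic group} if $\OO$ is the full ring of integers of $L$. Every elliptic curve is isogenous to a basic group. As in \cite{GNY18}, a rational function of degree $d\geq2$ is \emph{exceptional} if it is conjugate to $z^{\pm d}$, to plus or minus a Chebyshev polynomial, or to a Latt\`es map.

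\begin{definition}
Two nonzero endomorphisms $\alpha,\beta$ of a basic group are \emph{resonant} if $\beta/\alpha$ is not a root of unity and $v_\pp(\alpha)=v_\pp(\beta)>0$ for some prime $\pp$ of $\OO$. Two rational functions $f,g$ are \emph{resonant} if they are exceptional and there are a basic group $G$, resonant endomorphisms $\alpha,\beta$ of $G$, and nonconstant morphisms $\pi,\pi':G\to\PP^1$ with $f\circ\pi=\pi\circ\alpha$ and $g\circ\pi'=\pi'\circ\beta$.
\end{definition}

We call a subset of $\NN$ \emph{sparse} if, for some $C>1$, it is the union of a finite set and of finitely many sets in each of which $n<n'$ implies $n'\geq C^n$. Such a set has $O(\log^*T)$ elements up to $T$, where $\log^*$ is the iterated logarithm. A set is \emph{nearly periodic} if it is the union of finitely many arithmetic progressions and a sparse set.

\begin{theorem}\label{mainthm}
Let $f_1,\dots,f_N$ be nonconstant rational functions over $\Qbar$, and let $F=f_1\times\cdots\times f_N$ act on $(\PP^1)^N$. Consider closed subsets and coherent backward orbits defined over $\Qbar$.
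\begin{enumerate}
\item The backward DML conjecture holds for $F$ if and only if no two of the $f_i$ are resonant.
\item In all cases, every return set is nearly periodic.
\item If the forward orbit of $b_0$ is Zariski dense, then $R(V)$ is finite for every proper closed subset $V$.
\end{enumerate}
\end{theorem}

The set in Theorem \ref{counter} has $\gg\log^*T$ elements up to $T$, so the bound given by (2) is sharp. The essential case of both theorems is a linear equation on a basic group, which we state separately.

\begin{proposition}\label{mainprop}
Let $G$ be a basic group.
\begin{enumerate}
\item If $\alpha,\beta$ are resonant, they have coherent backward orbits $(z_n)$ and $(w_n)$ in $G(\Qbar)$ such that the $z_n$ are distinct and $\{n\mid z_n=w_n\}$ is infinite, with gaps tending to infinity.
\item Let $\alpha_1,\dots,\alpha_s$ be nonzero endomorphisms, with coherent backward orbits $(z_{i,n})_n$ in $G(\Qbar)$. Then $R=\{n\mid\sum_iz_{i,n}=0\}$ is nearly periodic. If no two $\alpha_i$ are resonant, $R$ is a finite union of arithmetic progressions.
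\item If the set $R$ in \textup{(2)} is infinite, then for some $e\in\NN$ the sum $\sum_i\alpha_i^{12k}z_{i,e}$ takes only finitely many values as $k$ runs through $\NN$.
\end{enumerate}
\end{proposition}

The proof compares speeds of growth at one place. A backward orbit of torsion points is, at a prime $\pp$, the class of $u\alpha^{-n}$ modulo $\OO_\pp$ for some $\pp$-adic number $u$. If the speeds $|\alpha_i|_\pp^{-n}$ differ, the fastest term prevents returns. If two speeds agree, a return at time $n$ asks that $(\beta/\alpha)^n$ approximate a fixed number $u$ with an exponentially small error. Now $u$ merely records the choice of branches, so it need not be algebraic, and we can choose it to have infinitely many such approximations. Very good $p$-adic approximations of this kind also underlie the gap principle for forward orbits and the analytic counterexample in \cite{BGKT10}; our Lemma \ref{padic} uses the argument behind that gap principle. To pass from Proposition \ref{mainprop} to Theorem \ref{mainthm}, we use the theorems of Ghioca--Nguyen--Ye \cite{GNY18,GNY19} and McQuillan \cite{McQ95}.

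Polarization does not save the conjecture, while many natural split maps satisfy it.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item The backward DML conjecture fails, with $V$ a curve, for some polarized endomorphism of each of the following varieties: the square of $\CC/\ZZ[i]$, the surface $\PP^1\times\PP^1$, and $\PP^N$ for every $N\geq3$.
\item Over $\Qbar$, it holds for $f_1\times\cdots\times f_N$ if at most one $f_i$ is exceptional, or if the $f_i$ are polynomials of the same degree.
\item Over $\Qbar$, it fails for $(x^a,y^b)$ with $a,b\geq2$ if and only if $a\neq b$ and $v_p(a)=v_p(b)>0$ for some prime $p$.
\end{enumerate}
\end{corollary}

In particular, the map $(x^4,y^6)$ above satisfies the conjecture over $\Qbar$. On the other hand, $10$ and $6+8i$ are resonant at $1+i$, so Ghioca's map does not. Our positive results are proved over $\Qbar$ only, and we do not decide whether Theorem \ref{mainthm}(3) extends to all finite endomorphisms.

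\section{Proof of the main results}

We begin with two lemmas. The first one is the dynamical Bogomolov theorem of Ghioca, Nguyen and Ye, in the form that we need.

Every exceptional map $f$ over $\Qbar$ has a \emph{presentation} $f\circ\pi=\pi\circ\alpha$. Here $G$ is a basic group, $\alpha$ is an endomorphism of $G$, and $\pi:G\to\PP^1$ is a nonconstant morphism such that the finite set $\PP^1\setminus\pi(G)$ is totally invariant under $f$. Indeed, $f$ is a quotient of an affine self-map of $\Gm$ or of an elliptic curve \cite{Mil06}, and we move the origin to a fixed point of that map. By composing $\pi$ with an isogeny, we can replace the group by any basic group in its isogeny class.

For maps $f_1,\dots,f_m$ of degree at least $2$, with canonical heights $\hat h_{f_i}$, we say that a subvariety of $(\PP^1)^m$ has \emph{dense small points} if for every $\varepsilon>0$ its $\Qbar$-points with $\sum_i\hat h_{f_i}(x_i)<\varepsilon$ are Zariski dense in it.

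\begin{lemma}\label{GNY}
Let $m\geq2$, and let $f_1,\dots,f_m\in\Qbar(z)$ have degree at least $2$. Let $H\subset(\PP^1)^m$ be an irreducible hypersurface over $\Qbar$ which dominates every product of $m-1$ factors and has dense small points. Then one of the following holds.
\begin{enumerate}
\item All the $f_i$ are exceptional.
\item We have $m=2$, neither map is exceptional, and $H$ is preperiodic under $f_1^{\ell_1}\times f_2^{\ell_2}$ for some $\ell_1,\ell_2\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\geq3$ this is \cite[Theorem 2.2]{GNY18}. For $m=2$ with neither map exceptional, it is \cite[Theorem 1.1]{GNY19}; see also \cite[Theorem 1.1]{GNY18}.

Suppose that $m=2$ and that $f_2$ has a presentation $f_2\circ\pi=\pi\circ\alpha$. We show that $f_1$ is exceptional too. Choose an irreducible curve $D\subset\PP^1\times G$ lying over $H$ which contains infinitely many lifts of points of height less than $\varepsilon$, for every $\varepsilon>0$. Let $H'\subset(\PP^1)^3$ be the closure of
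$$\{(x,\pi(w-t),\pi(t))\mid (x,w)\in D,\ t\in G\}.$$
This is an irreducible surface which dominates every product of two factors. If $t$ lies in the infinite set $\bigcup_k\ker\alpha^k$, then $\hat h_{f_2}(\pi(t))=0$ and $\hat h_{f_2}(\pi(w-t))=\hat h_{f_2}(\pi(w))$. Thus $H'$ has dense small points for $(f_1,f_2,f_2)$, and the case $m=3$ applies.
\end{proof}

The second lemma is local. Note that sparse sets are stable under passing to subsets, finite unions, and the maps $k\mapsto Mk+e$. Hence nearly periodic sets, like finite unions of arithmetic progressions, are stable under finite unions, finite intersections and these maps.

\begin{lemma}\label{padic}
Let $L_\pp$ be a finite extension of $\QQ_p$, with $|p|=1/p$. Let $u_1,\dots,u_s\in L_\pp$, and let $\alpha_1,\dots,\alpha_s$ be nonzero integers of $L_\pp$ such that $\alpha_i/\alpha_j$ is not a root of unity for $i\neq j$. Then
$$S=\Big\{n\in\NN\ \Big|\ \Big|\sum_iu_i\alpha_i^{-n}\Big|\leq1\Big\}$$
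is either periodic or sparse. If the non-units among the $\alpha_i$ have distinct absolute values, then $S$ is periodic or finite.
\end{lemma}

\begin{proof}
Discard the terms with $u_i=0$. If all remaining $\alpha_i$ are units, choose $M\geq1$ with $|u_i(\alpha_i^{-M}-1)|\leq1$ for all $i$. Then $S$ has period $M$.

Otherwise, let $\alpha_1,\dots,\alpha_t$ be those of minimal absolute value, and put $\gamma_i=\alpha_1/\alpha_i$. We have $|\alpha_1|<1$, and $|\gamma_i|<1$ for $i>t$. Multiplying by $\alpha_1^n$, we find $c>0$ and $0<\theta<1$ such that
\begin{equation}\label{small}
\Big|\sum_{i\leq t}u_i\gamma_i^n\Big|\leq c\,\theta^n\qquad\text{for all } n\in S.
\end{equation}
If $t=1$, this shows that $S$ is finite, which proves the last assertion.

In general, choose $M\geq1$ with $|\gamma_i^M-1|<p^{-1/(p-1)}$ for $i\leq t$, and fix $0\leq e<M$. The power series
$$\varphi(x)=\sum_{i\leq t}u_i\gamma_i^e\exp(x\log\gamma_i^M)$$
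converges on the closed unit disc, and $\varphi(k)$ is the sum in \eqref{small} for $n=Mk+e$. It is nonzero, because the numbers $\log\gamma_i^M$ are distinct. By Weierstrass preparation, there are $c_1>0$ and $\nu_1,\dots,\nu_q\in\CC_p$ with $|\varphi(x)|=c_1\prod_j|x-\nu_j|$ on this disc. If $q=0$, only finitely many $k$ satisfy $Mk+e\in S$. If $q>0$, each such $k$ satisfies
$$|k-\nu_j|\leq c_2\,\theta^{Mk/q}$$
for some $j$, with $c_2$ independent of $k$. If $k<k'$ satisfy this for the same $j$, then $|k'-k|\leq c_2\theta^{Mk/q}$. A positive integer is at least the inverse of its $p$-adic absolute value, so $k'\geq c_2^{-1}\theta^{-Mk/q}$. Hence $S$ is sparse.
\end{proof}

We are ready for the proposition.

\begin{proof}[Proof of Proposition \ref{mainprop}]
Write $G(\CC)=\CC/\Lambda$, where $\Lambda$ is a torsion-free $\OO$-module of rank $r\in\{1,2\}$. The torsion subgroup of $G$ is $L\Lambda/\Lambda$. For every prime $\pp$, its $\pp$-primary part is therefore isomorphic to $(L_\pp/\OO_\pp)^r$ as an $\OO$-module.

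(1) Let $\pp$ be a prime with $v_\pp(\alpha)=v_\pp(\beta)>0$. Then $\gamma=\beta/\alpha$ is an element of infinite order in $\OO_\pp^\times$. Let $m(n)$ be its order modulo $\alpha^n\OO_\pp$, so that $m(n)\to\infty$. Define
$$n_1=1,\qquad n_{k+1}=n_k+m(n_k).$$
Since $\gamma^{n_{k+1}}\equiv\gamma^{n_k}\pmod{\alpha^{n_k}}$, the limit $u=\lim_k\gamma^{n_k}$ exists in $\OO_\pp^\times$, and $u\equiv\gamma^{n_k}\pmod{\alpha^{n_k}}$ for every $k$.

Fix an $\OO$-linear embedding $\iota:L_\pp/\OO_\pp\to G(\Qbar)$, and put
$$z_n=\iota(\alpha^{-n}),\qquad w_n=\iota(u\beta^{-n}).$$
These are coherent backward orbits of $\alpha$ and $\beta$, and the $z_n$ are distinct. Since $\beta^n\OO_\pp=\alpha^n\OO_\pp$, we have
$$z_n=w_n\iff u\equiv\gamma^n\pmod{\alpha^n}.$$
This holds for $n=0$ and for every $n_k$. If it holds for some $n>n_k$, then $\gamma^n\equiv u\equiv\gamma^{n_k}\pmod{\alpha^{n_k}}$, whence $n\geq n_k+m(n_k)=n_{k+1}$. Therefore
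\begin{equation}\label{exact}
\{n\mid z_n=w_n\}=\{0,n_1,n_2,\dots\}.
\end{equation}

(2) and (3). The roots of unity in $L$ have order dividing $12$. Fix $0\leq e<12$. The sequence $(z_{i,12k+e})_k$ is a coherent backward orbit of $\alpha_i^{12}$. Add together the sequences for which $\alpha_i^{12}$ has the same value. This creates no resonant pair. It thus suffices to treat the case where no $\alpha_i/\alpha_j$ with $i\neq j$ is a root of unity, and to show in this case that (2) holds and that all $z_{i,0}$ are torsion when $R$ is infinite. The latter gives (3), since finitely many torsion points generate a finite $\OO$-module.

Assume that $R$ is infinite. Let $\bar z_i$ be the image of $z_{i,0}$ in the $L$-vector space $G(\Qbar)\otimes\QQ$. Then $\sum_i\alpha_i^{-n}\bar z_i=0$ for all $n\in R$. By the Skolem--Mahler--Lech theorem \cite{Lec53}, a power sum $\sum_ic_i\alpha_i^{-n}$ whose roots have no quotient of finite order vanishes for infinitely many $n$ only if all $c_i$ are zero. Applying linear forms, we get $\bar z_i=0$ for all $i$. So all the points $z_{i,n}$ are torsion.

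Their $\pp$-primary components vanish unless $\pp$ divides some $\alpha_i$ or the order of some $z_{i,0}$. Fix one of these finitely many primes, and one of the $r$ coordinates. Let $t_n\in L_\pp$ represent this coordinate of $z_{i,n}$, so that $\alpha_it_{n+1}-t_n\in\OO_\pp$. There is $u_i\in L_\pp$ with
$$t_n\equiv u_i\alpha_i^{-n}\pmod{\OO_\pp}\qquad\text{for all }n.$$
Indeed, take $u_i=t_0$ if $\alpha_i$ is a unit at $\pp$. Otherwise take $u_i=\lim_n\alpha_i^nt_n$, which exists because $\alpha_i^{n+1}t_{n+1}-\alpha_i^nt_n\in\alpha_i^n\OO_\pp$.

Thus $R$ is a finite intersection of sets as in Lemma \ref{padic}, and is nearly periodic. If no two $\alpha_i$ are resonant, the last assertion of that lemma applies at every prime.
\end{proof}

We now deduce the two theorems and the corollary.

\begin{proof}[Proof of Theorem \ref{counter}]
Apply the construction of Proposition \ref{mainprop}(1) to $G=\Gm$, $\alpha=2$, $\beta=6$ and $\pp=(2)$. Explicitly, with $\zeta_n=e^{2\pi i/2^n}$ and $u=\lim_k3^{n_k}\in\ZZ_2^\times$, the orbit is
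$$b_n=\big(\zeta_n,\ \zeta_n^{\,u3^{-n}}\big).$$
The order of $3$ modulo $2^n$ is $m(1)=1$, $m(2)=2$, and $m(n)=2^{n-2}$ for $n\geq3$. So \eqref{exact} is the stated set. It is infinite and contains no infinite arithmetic progression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose first that $f_1$ and $f_2$ are resonant, with $G,\alpha,\beta,\pi,\pi'$ as in the definition. Take $(z_n)$ and $(w_n)$ from Proposition \ref{mainprop}(1). Let $C\subset\PP^1\times\PP^1$ be the closure of $\{(\pi(z),\pi'(z))\mid z\in G\}$. The coherent backward orbit $(\pi(z_n),\pi'(w_n))$ takes each value finitely often, and its return set to the irreducible curve $C$ is infinite.

If this return set contained an infinite progression of difference $m$, we would have $(f_1\times f_2)^m(C)=C$. The curve $(\pi\times\pi')^{-1}(C)$ would then contain all the curves $\{(\alpha^{jm}z,\beta^{jm}z)\mid z\in G\}$ with $j\in\NN$. These have distinct slopes $(\beta/\alpha)^{jm}$, which is impossible. So the conjecture fails for $V=C\times(\PP^1)^{N-2}$, with arbitrary coherent backward orbits in the other coordinates.

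For the remaining assertions, fix a coherent backward orbit $b_n=(x_{1,n},\dots,x_{N,n})$. Consider the following two hypotheses:
\begin{itemize}
\item[(a)] no two of the $f_i$ are resonant;
\item[(b)] the forward orbit of $b_0$ is Zariski dense.
\end{itemize}
Both pass to subproducts. Call a subset of $\NN$ \emph{admissible} if it is a finite union of arithmetic progressions when (a) or (b) is assumed, and if it is nearly periodic when neither is assumed. We will prove that every $R(V)$ is admissible. For a closed subset of a subproduct, $R(\cdot)$ refers to the projected orbit.

This gives (1) and (2). It also gives (3). Indeed, suppose that $V$ is proper and that $R(V)$ contains an infinite progression $a+m\NN$. The closure $Z$ of $\{b_{a+mk}\mid k\geq k_0\}$ does not depend on $k_0$ for $k_0$ large, so $F^m(Z)\subseteq Z\subseteq V$. The forward orbit of $b_0$ then lies in the proper closed set $\bigcup_{j<m}F^j(Z)$, contrary to (b).

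\medskip
\noindent\emph{Step 1: periodic coordinates.}
Suppose that $(x_{i,n})_n$ takes some value infinitely often. This value is periodic under $f_i$, and all the $x_{i,n}$ lie in its cycle. So the sequence is periodic in $n$. On each residue class modulo its period, $R(V)$ agrees with the return set of a slice of $V$ in $(\PP^1)^{N-1}$. By induction on $N$, we may therefore assume:
\begin{equation}\label{norep}
\text{each sequence }(x_{i,n})_n\text{ takes each value finitely often.}
\end{equation}

\noindent\emph{Step 2: factors of degree one.}
Write $(\PP^1)^N=X_0\times X_1$, where $X_0$ collects the factors with $\deg f_i=1$, and write $b_n=(p_n,q_n)$. There is a number field $K$ over which $V$ and all the $p_n$ are defined. For the factors of $X_1$ we have
\begin{equation}\label{heights}
\hat h_{f_i}(x_{i,n})=(\deg f_i)^{-n}\,\hat h_{f_i}(x_{i,0}),
\end{equation}
so the $q_n$ have bounded Weil height.

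Use the Segre embeddings of $X_0$ and $X_1$, and cut out $V$ by bihomogeneous forms over $K$, all of the same degree $\delta$ in the second set of variables. Let $M$ be the $K$-vector space of forms of degree $\delta$ in these variables, and let $M_n\subseteq M$ consist of the forms that vanish at $q_n$. Then $M_n\otimes_K\Qbar$ is the space of forms vanishing at all the conjugates of $q_n$ over $K$. At most $\dim M$ of these conjugates suffice to define it, and they have bounded height. Hence $M_n$ is a $K$-point of bounded height on one of finitely many Grassmannians. By Northcott's theorem, only finitely many subspaces $M_n$ occur.

Let $W_n\subseteq X_1$ be the zero set of $M_n$, and let $Y_n=\{p\in X_0\mid\{p\}\times W_n\subseteq V\}$. Both sets are closed, and $Y_n\times W_n\subseteq V$. If $b_n\in V$, then the equations of $V$, evaluated at $p_n$, belong to $M_n$. Thus $b_n\in Y_n\times W_n$. It follows that $R(V)$ is a finite union of sets $R(Y)\cap R(W)$, with $Y\subseteq X_0$ and $W\subseteq X_1$ closed. Since $(p_n)$ is a forward orbit of an automorphism, $R(Y)$ is a finite union of arithmetic progressions by \cite[Theorem 1.3]{BGT10}. So we may assume that all $f_i$ have degree at least $2$.

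\medskip
\noindent\emph{Step 3: separating the exceptional factors.}
The closure of $\{b_n\mid n\in R(V),\ n\geq m\}$ does not depend on $m$ for $m$ large. Replacing $V$ by this closure changes $R(V)$ by a finite set. Passing to irreducible components, we may assume that $V$ is irreducible and that these points are dense in $V$ for every $m$.

For $S\subseteq\{1,\dots,N\}$, let $V_S$ be the projection of $V$ to $(\PP^1)^S$. It has dense small points by \eqref{heights}. Call $S$ a \emph{circuit} if the coordinates indexed by $S$ are algebraically dependent on $V$, and $S$ is minimal with this property. By \eqref{norep} no coordinate is constant on $V$, so a circuit has at least two elements. By minimality, $V_S$ is then a hypersurface satisfying the hypotheses of Lemma \ref{GNY}.

Let $I$ be the set of indices $i$ with $f_i$ exceptional, and let $I'$ be its complement. By Lemma \ref{GNY}, every circuit is contained in $I$ or in $I'$, and those in $I'$ have two elements. Hence the union of an independent set of coordinates in $I$ and one in $I'$ is independent. This gives $\dim V=\dim V_I+\dim V_{I'}$, and so
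$$V=V_I\times V_{I'},\qquad R(V)=R(V_I)\cap R(V_{I'}).$$
It remains to treat the cases $I=\emptyset$ and $I'=\emptyset$.

\medskip
\noindent\emph{Step 4: no factor is exceptional.}
Let $\{i,j\}$ be a circuit. The curve $V_{\{i,j\}}$ is preperiodic under some $\Psi=f_i^{\ell_i}\times f_j^{\ell_j}$. We claim that $\ell_i=\ell_j$. Suppose, say, that $\ell_i>\ell_j$. For $n\in R(V)$ and $k=\lfloor n/\ell_i\rfloor$, we have
$$(x_{i,n-k\ell_i},\ x_{j,n-k\ell_j})\in\Psi^k(V_{\{i,j\}}).$$
The first coordinate is one of $x_{i,0},\dots,x_{i,\ell_i-1}$. There are finitely many curves $\Psi^k(V_{\{i,j\}})$, and each is finite over both factors. So the second coordinate lies in a fixed finite set. As $n-k\ell_j\to\infty$, this contradicts \eqref{norep}. Hence $V_{\{i,j\}}$ is preperiodic under $f_i\times f_j$.

Let $J$ index a maximal set of coordinates that are independent on $V$. Each $j\notin J$ forms a circuit with some $i(j)\in J$. For $k\in\NN$, put
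$$T_k=\big\{x\in(\PP^1)^N\ \big|\ (x_{i(j)},x_j)\in(f_{i(j)}\times f_j)^k(V_{\{i(j),j\}})\text{ for all }j\notin J\big\}.$$
This set is finite over $(\PP^1)^J$ and contains $F^k(V)$, which has dimension $|J|$. So $F^k(V)$ is an irreducible component of $T_k$. Only finitely many sets $T_k$ occur, hence $V$ is preperiodic.

The set $\bigcup_{k\geq1}F^k(V)$ is therefore closed. It contains every $b_n$, because $R(V)$ is infinite. By density it contains $V$, so $F^k(V)=V$ for some $k\geq1$. Now $n\in R(V)$ and $n\geq k$ imply $n-k\in R(V)$. Thus each residue class modulo $k$ either lies in $R(V)$ or meets it in a finite set, and $R(V)$ is a finite union of arithmetic progressions.

\medskip
\noindent\emph{Step 5: all factors are exceptional.}
Choose presentations $f_i\circ\pi_i=\pi_i\circ\alpha_i$ on basic groups $G_i$, in such a way that isogenous groups are equal. Put $A=\prod_iG_i$, $\Phi=\prod_i\alpha_i$ and $\Pi=\prod_i\pi_i$. By \eqref{norep}, no $x_{i,n}$ lies in the finite totally invariant set $\PP^1\setminus\pi_i(G_i)$. The sets $\Pi^{-1}(b_n)$ are thus finite and nonempty, and they form an inverse system under $\Phi$. So $(b_n)$ lifts to a coherent backward orbit $\mathbf z_n=(z_{i,n})_i$ of $\Phi$. Its return set to $\Pi^{-1}(V)$ is $R(V)$.

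Every $z_{i,n}$ has a positive multiple in $\mathrm{End}(G_i)\,z_{i,0}$. Hence all the $\mathbf z_n$ lie in a subgroup $\Gamma\subset A(\Qbar)$ of finite rank. By McQuillan's theorem \cite{McQ95}, the points of $\Gamma$ on the closed set $\Pi^{-1}(V)$ are covered by finitely many translates of connected algebraic subgroups, each contained in $\Pi^{-1}(V)$. It suffices to show that the return set to such a translate $c+B$ is admissible.

We claim that $B$ is the common kernel of finitely many homomorphisms from $A$ to the groups $G_i$. Let $B'$ be the common kernel of all such homomorphisms that vanish on $B$. The quotient $A/B$ is isogenous to a product of some of the $G_i$, so $B$ has finite index in $B'$. Now group the factors as $A=\prod_GG^{n_G}$, with $G$ running over the distinct $G_i$. For $\OO=\mathrm{End}(G)$ we have $\mathrm{Hom}(A,G)=\OO^{n_G}$. The homomorphisms vanishing on $B$ form a saturated submodule, as $B$ is connected. Since $\OO$ is a Dedekind ring, this submodule is a direct summand, so it is spanned by the rows of an idempotent matrix $P_G$. Therefore
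$$B'=\prod_G\ker P_G=\prod_G\mathrm{im}(1-P_G)$$
is connected, and $B'=B$. This proves the claim.

Consequently, the return set to $c+B$ is a finite intersection of sets
$$R_\chi=\{n\mid\chi(\mathbf z_n)=\chi(c)\},\qquad \chi(\mathbf z)=\sum_{i:\,G_i=G}a_iz_i,$$
where $\chi:A\to G$ is a nonzero homomorphism. Apply Proposition \ref{mainprop} to the coherent backward orbits $(a_iz_{i,n})_n$ of the $\alpha_i$, together with the constant orbit $-\chi(c)$ of the identity. It shows that $R_\chi$ is nearly periodic. Under (a), no two of these endomorphisms are resonant, so $R_\chi$ is a finite union of arithmetic progressions.

Under (b), the set $R_\chi$ is finite. Otherwise, by Proposition \ref{mainprop}(3), there is $e$ such that $\chi$ takes finitely many values on the forward orbit of $\mathbf z_e$ under $\Phi^{12}$. The forward orbit of $\mathbf z_e$ under $\Phi$ is then not dense in $A$. Its image under $\Pi$ contains the forward orbit of $b_0$, which contradicts (b). So $R_\chi$ is admissible in every case.
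\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $E$ be the curve $y^2=x^3+x$, with $\mathrm{End}(E)=\ZZ[i]$. Put $\alpha=1+3i$ and $\beta=1-3i$. Both have norm $10$, and both have valuation $1$ at $1+i$. The quotient $\beta/\alpha=-(4+3i)/5$ is not a root of unity, so they are resonant. Through the $x$-coordinate they induce resonant Latt\`es maps $f,g$ of degree $10$. The map $f\times g$ is polarized by $\OO(1,1)$, and $\alpha\times\beta$ is polarized by the pullback of this bundle to $E\times E$. The conjecture fails for $\alpha\times\beta$ and the diagonal by Proposition \ref{mainprop}(1). It fails for $f\times g$ and a curve by the first part of the proof of Theorem \ref{mainthm}.

To reach projective space, we extend $f\times g$ as in \cite{Fak03}. Embed $\PP^1\times\PP^1$ in $\PP^3$ as a quadric $\{Q=0\}$. The map $f\times g$ is given by forms $P_0,\dots,P_3$ of degree $10$ with no common zero on the quadric. Consider the forms $P_j+QA_j$, where the $A_j$ have degree $8$. Their simultaneous vanishing at a point off the quadric imposes four independent conditions on the $A_j$. As $\dim\PP^3=3$, for a general choice they have no common zero. They then define an endomorphism of $\PP^3$ extending $f\times g$. Appending the forms $x_4^{10},\dots,x_N^{10}$ extends it to $\PP^N$. The orbit and the curve keep the same return set.

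(2) and (3). The case of at most one exceptional map follows at once from Theorem \ref{mainthm}(1). Let $f$ be a polynomial of degree at least $2$, with $f\circ\pi=\pi\circ\alpha$ on a basic group $G$. If $G$ were an elliptic curve, the nonempty finite set $\pi^{-1}(\infty)$ would be its own preimage under the \'etale map $\alpha$, which has degree at least $2$. This is impossible, so $G=\Gm$ and $\alpha=\pm\deg f$. Hence resonant polynomials have distinct degrees $a,b$, with $v_p(a)=v_p(b)>0$ for some prime $p$. Conversely, $x^a$ and $y^b$ are resonant under this condition. Theorem \ref{mainthm}(1) now gives both assertions.
\end{proof}

\end{document}
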